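\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{subsection}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\LL}{\overline{\mathcal L}}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\RR}{\overline R}
\newcommand{\om}{\overline\omega}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\hyp}{\mathrm{hyp}}

\begin{document}
\title{Shimura Curves and the Arithmetic Bogomolov--Miyaoka--Yau Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Parshin's arithmetic analogue of the inequality $c_1^2\le 3c_2$ cannot be repaired by an error term linear in the genus, even over quadratic fields, and even for curves with everywhere good reduction. The counterexamples are Shimura curves over totally real fields of growing discriminant. We determine the asymptotics of their Arakelov invariants by comparison with the modular height, and find that their arithmetic Chern slopes tend to $4$. For the curves with everywhere good reduction, we also prove that the Gross--Schoen height is positive when the discriminant is large.
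\end{abstract}

\tableofcontents

\section{Introduction}
The goal of this paper is to compute the Arakelov invariants of Shimura curves as the totally real field varies, and to apply the result to the arithmetic Bogomolov--Miyaoka--Yau inequality. Our arithmetic inputs are the modular height formula of X.~Yuan \cite{Yuan} and the height formula for CM points of Yuan--Zhang \cite{YZ}.

\subsection{The arithmetic Bogomolov--Miyaoka--Yau inequality}
Let $X$ be a smooth projective geometrically connected curve of genus $g\ge2$ over a number field $K$, with semistable reduction. Write $d_K$ for the absolute discriminant and $\rd_K=d_K^{1/[K:\QQ]}$. Let $\om$ be the relative dualizing sheaf of the minimal regular model, with the Arakelov metric. Unless stated otherwise, arithmetic intersection numbers are divided by $[K:\QQ]$. Put
\[
 \delta(X)=\frac1{[K:\QQ]}\Big(\sum_{w\nmid\infty}\delta_w\log N_w+\sum_{\sigma:K\to\mathbb C}\delta(X_\sigma)\Big).
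\]
Here $\delta_w$ is the number of geometric nodes of the fiber at $w$, $N_w$ is the norm of $w$, and $\delta(X_\sigma)$ is the delta invariant of Faltings \cite{Fal}. In analogy with a fibration over a complex curve, define
\[
 c_1^2(X)=\om^2+2(2g-2)\log\rd_K,\qquad
 c_2(X)=\delta(X)+(2g-2)\log\rd_K.
\]
Parshin \cite{Par} asked for an arithmetic counterpart of $c_1^2\le3c_2$. This inequality is the case $(a,b,c)=(3,1,0)$ of
\begin{equation}\label{BMY}
 \om^2\le a\,\delta(X)+(2g-2)(b\log\rd_K+c).
\end{equation}
See \cite{MB1} for inequalities of this type and their relation to the effective Mordell conjecture.

Bost--Mestre--Moret-Bailly \cite{BMM} disproved the literal inequality by computations in genus two. However, changing the normalization of the archimedean metrics shifts the invariants by $O(g)$, and any finite list of examples is absorbed by the constant $c$. The question is thus whether the geometric coefficients $a=3$, $b=1$ are valid for some $c$, possibly depending on $[K:\QQ]$. Our main theorem gives a negative answer.

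\begin{theorem}\label{main}
Let $a,b,c$ be real numbers with $b<2$. Then \eqref{BMY} fails for infinitely many curves of each of the following kinds:
\begin{enumerate}
\item semistable curves over real quadratic fields, with good reduction outside $2$ and $13$;
\item curves over number fields with everywhere good reduction.
\end{enumerate}
In both families $c_1^2/c_2\to4$, and in the first family
\[
 c_1^2-3c_2=\tfrac23\,g\log g+O(g).
\]
Moreover, every number in $[3,4]$ is a limit of slopes $c_1^2/c_2$ of semistable curves over real quadratic fields with $c_2/g\to\infty$.
\end{theorem}

The genus is unbounded in these families. The theorem therefore leaves open the weaker conjecture in which the constants depend arbitrarily on $g$. It also leaves open whether \eqref{BMY} holds with $(a,b)=(4,2)$, which corresponds to Bogomolov's inequality $c_1^2\le4c_2$.

\subsection{Arakelov invariants of Shimura curves}
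Let $F$ be a totally real field of degree $d\ge2$. Let $\Sigma$ be a finite set of finite places with $d+|\Sigma|$ odd, and let $\BB$ be the incoherent quaternion algebra over $\mathbb A_F$ ramified at $\Sigma$ and at all infinite places. Fix a maximal open compact subgroup $U\subset\BB_f^\times$. The Shimura curve $X_U$ is smooth, projective and connected over $F$. Denote by $X$ a geometric component and by $g$ its genus.

\begin{assumption}\label{ass}
Every totally positive unit of $F$ is a square, and no prime $\le2d+1$ ramifies in $F$. In addition, one of the following holds:
\begin{enumerate}
\item[(I)] $\Sigma$ is empty;
\item[(II)] $\Sigma$ contains two places $v$ with $N_v\equiv1\pmod{12}$.
\end{enumerate}
\end{assumption}

Under this assumption the narrow and the ordinary class groups agree. Hence $X$ is defined over the Hilbert class field $H$ of $F$, and $\rd_H=\rd_F$.

\begin{theorem}\label{asym}
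Suppose that Assumption~\ref{ass} holds and $g\ge2$. Then $X/H$ is semistable with good reduction outside $\Sigma$, and
\begin{align*}
 \om^2&=(g-1)\Big(4\log\rd_F+\frac1d\sum_{v\in\Sigma}\frac{3N_v-1}{N_v-1}\log N_v\Big)+O(g),\\
 \delta(X)&=\frac{g-1}{d}\sum_{v\in\Sigma}\frac{N_v+1}{N_v-1}\log N_v+O(g),\\
 h_{\mathrm{Fal}}(X)&=\frac{g-1}{3}\Big(\log\rd_F+\frac1d\sum_{v\in\Sigma}\frac{N_v}{N_v-1}\log N_v\Big)+O(g).
\end{align*}
The implied constants depend only on $d$.
\end{theorem}

For a $\QQ$-divisor $\xi$ of degree one on a curve, let $\Delta_\xi$ be the modified diagonal cycle of Gross--Schoen on its triple product.

\begin{corollary}\label{GS}
In case \textup{(I)}, for $\xi=K_X/(2g-2)$, we have
\[
 \langle\Delta_\xi,\Delta_\xi\rangle=4g\log\rd_F+O(g).
\]
If $d_F$ is large in terms of $d$, then every component of every Shimura curve attached to $\BB$, of any level, has modified diagonal cycles of infinite order.
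\end{corollary}

Earlier results of this kind concern modular curves of growing level. Abbes--Ullmo \cite{AU} and Michel--Ullmo \cite{MU} proved $\om^2\sim3g\log N$ for $X_0(N)$ with $N$ squarefree and prime to $6$; see \cite{Large} for a recent second-order evaluation. Jorgenson--Kramer \cite{JK} bounded the delta invariant in terms of hyperbolic spectral data and deduced the asymptotics of the Faltings height.

The results closest to Theorem~\ref{main} are the formulas of Mayer \cite{May} for $X_1(N)$ and of Banerjee--Chaudhuri \cite{BC} for $X_0(p^2)$. They already point to a failure of the geometric coefficients when $c$ is absolute, although we have not seen this remarked. Those curves have bad reduction at large primes and become semistable over fields of unbounded degree, so they give neither part of Theorem~\ref{main}.

Finally, Corollary~\ref{GS} supports Qiu's conjecture \cite{Qiu} that only finitely many Shimura curves have a vanishing modified diagonal cycle. For modular curves, see \cite{KLQY}.

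\subsection{Idea of proof}
\subsubsection*{The archimedean terms}
In Section~\ref{analysis} we consider Riemann surfaces with bounded geometry and a spectral gap. We show that the Arakelov metric is uniformly comparable to the given metric, and that the delta invariant is $O(g)$. These estimates are in the spirit of \cite{JK}. We allow variable curvature so that we can smooth the metric at elliptic points.

\subsubsection*{The comparison}
In Section~\ref{geometry} we verify these hypotheses for $X$, uniformly in $F$ and $\Sigma$, and describe the integral model. In Section~\ref{comparison} we compare $\om$ with the arithmetic Hodge bundle. They differ by the elliptic divisor and by a change of metric, and both differences contribute $O(g)$. The main term then comes from the modular height, in which $\log d_F$ appears through the functional equation of $\zeta_F$.

\section{Archimedean estimates}\label{analysis}
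Let $S$ be a compact Riemann surface of genus $g\ge2$ with a smooth conformal metric $\rho$. Denote by $dA$ its area form, by $A$ its area, and by $\Delta$ its nonnegative Laplacian. We assume the following.
\begin{enumerate}
\item[(B1)] Every point is the center of a holomorphic chart $z$ onto the unit disc in which $\rho=e^u|dz|$, with $\|u\|_{C^k}\le C_k$ for all $k$.
\item[(B2)] The first nonzero eigenvalue satisfies $\lambda_1\ge C^{-1}$, and $C^{-1}g\le A\le Cg$.
\end{enumerate}
In this section the implied constants depend only on $C$ and the $C_k$. All $L^2$-norms are taken with respect to $dA$.

\subsection{The Green function}
Let $\alpha_1,\dots,\alpha_g$ be an orthonormal basis of holomorphic differentials, and let $\mu=\frac{i}{2g}\sum\alpha_j\wedge\bar\alpha_j$. We normalize the Arakelov Green function by
\[
 \Delta_xG(x,y)\,dA=2\pi(\delta_y-\mu),\qquad\int G(\cdot,y)\,\mu=0.
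\]
Fix a smooth function $\psi$ with compact support in the unit disc and equal to $1$ near $0$. Using the chart centered at $y$, put
\[
 k_y=-\psi(z)\log|z|,\qquad r_y=G(\cdot,y)-k_y,
\]
where $k_y$ is extended by zero.

\begin{proposition}\label{green}
We have $\mu=O(1/g)\,dA$ and, uniformly in $y$,
\[
 \|r_y\|_2+\|r_y\|_\infty=O(1).
\]
The Arakelov metric satisfies $\log(\rho_\Ar/\rho)=O(1)$.
\end{proposition}
\begin{proof}
By the mean value inequality in the charts of (B1), a holomorphic differential of $L^2$-norm one has pointwise norm $O(1)$. The supremum of the squared pointwise norms of such differentials is $\sum_j|\alpha_j|_\rho^2$. Thus
\begin{equation}\label{bergman}
 \sum_j|\alpha_j|_\rho^2=O(1),
\end{equation}
which proves the first assertion.

The function $\Delta r_y$ is the sum of $-2\pi\mu/dA$ and a bounded function supported in one chart. It is therefore bounded in both $L^2$ and $L^\infty$. Let $m$ be the mean of $r_y$ with respect to $dA$. By the spectral gap, $\|r_y-m\|_2=O(1)$. The normalization of $G$ and the Cauchy--Schwarz inequality give
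\[
 m=-\int k_y\,\mu-\int(r_y-m)\,\mu=O(g^{-1/2}).
\]
Hence $\|r_y\|_2=O(1)$. The interior elliptic estimate in each chart now gives $\|r_y\|_\infty=O(1)$. Finally, the definition of the Arakelov metric says that $\log\|dz\|_\Ar(y)=r_y(y)$.
\end{proof}

\subsection{The invariants of Faltings and Zhang}
Let $\varphi(S)$ be the invariant of Kawazumi and Zhang, normalized as in \cite{Zh}.

\begin{proposition}\label{delta}
We have $\delta(S)=O(g)$ and $\varphi(S)=O(g)$.
\end{proposition}
\begin{proof}
We bound the determinant of the Laplacian for $\rho$, pass to the Arakelov metric, and then treat $\varphi$.

\textbf{Step 1.} Put $\theta(t)=\operatorname{tr}e^{-t\Delta}$. By (B1), the local heat kernel expansion is uniform on $S$. Integrating it gives
\[
 \theta(t)=\frac{A}{4\pi t}+\frac{1-g}{3}+O(gt),\qquad0<t\le1.
\]
For $t\ge1$ we have $0\le\theta(t)-1\le\theta(1)e^{-\lambda_1(t-1)}$. Insert both estimates in
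$\zeta_\Delta(s)=\Gamma(s)^{-1}\int_0^\infty(\theta(t)-1)t^{s-1}dt$.
We obtain $\zeta_\Delta'(0)=O(g)$, so that
\[
 D(\rho):=\log({\det}'\Delta/A)=O(g).
\]

\textbf{Step 2.} Write $\rho_\Ar=e^\tau\rho$, and let $\kappa$ be the Gauss curvature of $\rho$. The curvature form of $\rho_\Ar$ is $-2\pi(2g-2)\mu$. Polyakov's formula \cite{OPS} and Proposition~\ref{green} give
\[
 D(\rho_\Ar)-D(\rho)=-\frac1{12\pi}\int\tau\,\big(\kappa\,dA-2\pi(2g-2)\mu\big)=O(g).
\]
It is known that $\delta(S)+6D(\rho_\Ar)$ is a universal affine function of $g$; see \cite{Sou,Wen}. This proves the bound for $\delta(S)$.

\textbf{Step 3.} Let $B(x,y)=\sum_j\alpha_j(x)\overline{\alpha_j(y)}$. By \cite[Proposition~2.5.3]{Zh}, $\varphi(S)$ is an absolute constant times
\[
 \iint G(x,y)\,|B(x,y)|_\rho^2\,dA(x)\,dA(y).
\]
The function $|B|_\rho^2$ is bounded by \eqref{bergman}, and its total integral is $O(g)$ by orthonormality. Thus $k_y(x)$ contributes $O(A)$, and $r_y(x)$ contributes $O(g)$.
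\end{proof}

\section{Geometry of the Shimura curves}\label{geometry}
From now on we keep Assumption~\ref{ass}. The implied constants depend only on $d$, and on $\epsilon>0$ when it appears. We first count the elliptic points, then construct a metric satisfying (B1) and (B2), and finally describe the integral model.

\subsection{Elliptic points}
For each embedding $\sigma:H\to\mathbb C$, we have $X_\sigma=\Gamma\backslash\mathcal H$. Here $\Gamma$ is the image in $\mathrm{PSL}_2(\mathbb R)$ of the units of totally positive norm in a maximal order of the nearby quaternion algebra split at $\sigma|_F$. By our assumption on units, it is also the image of the units of norm one. Shimizu's formula \cite[Chapter~39]{Voi} gives the area $2\pi\chi$, where
\begin{equation}\label{area}
 \chi=\frac{4d_F^{3/2}\zeta_F(2)}{(2\pi)^{2d}}\prod_{v\in\Sigma}(N_v-1).
\end{equation}

Suppose that a primitive $m$-th root of unity has degree at most two over $F$. Then $\QQ(\zeta_m)^+\subset F$, and every prime divisor of $m$ is at most $2d+1$. So $\QQ(\zeta_m)^+$ is unramified and equals $\QQ$. It follows that every elliptic point $P$ has order $e_P\in\{2,3\}$. It is a CM point for $E=F(\sqrt{-1})$ or $F(\sqrt{-3})$, with order $\CO_F[\zeta_4]$ or $\CO_F[\zeta_3]$. These orders are maximal, since $d_F$ is prime to $6$.

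Let $e$ be the number of elliptic points of $X$, and put
\[
 c_P=1-1/e_P,\qquad R=\sum_Pc_PP.
\]
Then $\chi=2g-2+\deg R$.

\begin{lemma}\label{count}
In case \textup{(II)} we have $e=0$. In case \textup{(I)}, with $\eta$ the quadratic character of either extension $E/F$ above, we have
\[
 e\ll d_F^{1/2+\epsilon},\qquad\Big|\frac{L_f'(0,\eta)}{L_f(0,\eta)}\Big|\ll d_F^{1/2+\epsilon}.
\]
In particular, $g\asymp\chi$ and $e^2=O(g)$.
\end{lemma}
\begin{proof}
A place with $N_v\equiv1\pmod{12}$ splits in both fields $E$. Hence neither field embeds in a quaternion algebra ramified at $v$, which settles case (II).

In case (I), the theory of optimal embeddings \cite[Chapter~30]{Voi} shows that $X_U$ has at most $2h_E$ points with CM by $\CO_E$. Its $h_F$ components are conjugate over $F$, so $e\le2\sum_Eh_E/h_F$. The relative discriminant of $E/F$ has bounded norm, and the class number formula gives
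\[
 1\le h_E/h_F\asymp d_F^{1/2}L_f(1,\eta).
\]
The convexity bound gives $L_f(1,\eta),\,L_f'(1,\eta)\ll d_F^\epsilon$. We obtain the bound for $e$, and also $|L_f'/L_f(1,\eta)|\ll d_F^{1/2+\epsilon}$. The functional equation transfers the latter to $s=0$. The last assertion follows from \eqref{area}.
\end{proof}

\subsection{A metric of bounded geometry}
\begin{proposition}\label{metric}
There is $r>0$, depending only on $d$, with the following property. Each $X_\sigma$ has a smooth conformal metric $\rho\le\rho_\hyp$ which equals $\rho_\hyp$ outside the disjoint balls of radius $r$ about the elliptic points. It satisfies \textup{(B1)} and \textup{(B2)} with constants depending only on $d$.
\end{proposition}
\begin{proof}
Let $t\in\CO_F$ be the trace of a hyperbolic element of norm one. The other $d-1$ conjugates of $t$ lie in $[-2,2]$, and the norm of $t^2-4$ is a nonzero integer. Hence $t^2-4\ge4^{1-d}$, and translation lengths are bounded below.

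The commutator of two elliptic elements with distinct fixed points is hyperbolic, and its translation length tends to zero with the distance between those points. We may thus choose $r$ so that all translation lengths, and all distances between distinct elliptic fixed points in $\mathcal H$, exceed $10r$.

The balls of radius $2r$ about the elliptic points of $X_\sigma$ are then disjoint standard cones of angle $\pi$ or $2\pi/3$. Outside the balls of radius $r/2$, every nontrivial element of $\Gamma$ has displacement bounded below. On each of the two standard cones, fix a smooth conformal metric which is at most $\rho_\hyp$ and agrees with it outside radius $r$. This is possible because $\rho_\hyp/|dz|$ tends to infinity at the vertex, for a holomorphic coordinate $z$ on the cone. The resulting metric $\rho$ satisfies (B1) and has area $2\pi\chi-O(e)\asymp g$.

For the congruence group $\Gamma$, the hyperbolic Laplacian has $\lambda_1\ge3/16$, by the theorems of Jacquet--Langlands and Gelbart--Jacquet; see \cite{Vig}. The Dirichlet integral is conformally invariant, and $dA\le dA_\hyp$. Hence every smooth function $f$ satisfies
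\[
 \inf_{m\in\mathbb R}\int|f-m|^2dA\le\inf_{m\in\mathbb R}\int|f-m|^2dA_\hyp\le\frac{16}3\int|\nabla f|^2dA.
\]
This proves (B2).
\end{proof}

\subsection{The integral model}
We recall the model $\CX_U/\CO_F$ and its Hodge $\QQ$-line bundle $\mathcal L_U$ from \cite[Section~4.2]{YZ}. Near a finite place $v$, the model is a finite quotient of $\CX_{U'}$, where $U'\subset U$ is a sufficiently small normal subgroup with $U'_v=U_v$. The pull-back of $\mathcal L_U$ to $\CX_{U'}$ is the relative dualizing sheaf. The model $\CX_{U'}$ is smooth if $v\notin\Sigma$, and has the \v Cerednik--Drinfeld uniformization if $v\in\Sigma$. At infinity $\mathcal L_U$ has the Petersson metric $\|d\tau\|=2\operatorname{Im}\tau$.

Let $\CX$ be the component of $\CX_U\otimes\CO_H$ with generic fiber $X$, and let $\LL$ be the induced metrized bundle.

\begin{proposition}\label{model}
The model $\CX$ is regular and stable, and it is smooth outside $\Sigma$. At a place above $v\in\Sigma$ it has $(g-1)(N_v+1)/(N_v-1)$ nodes. Moreover,
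\[
 \mathcal L=\omega_{\CX/\CO_H}+R,
\]
where $R$ also denotes its Zariski closure.
\end{proposition}
\begin{proof}
Suppose that $v\notin\Sigma$. After an unramified base change, $\CX$ is the quotient of a smooth proper curve $\CX'$ of genus at least two by a finite group acting faithfully. Such a quotient is smooth \cite[Notes on Chapters 8 and 10]{KM}. Automorphisms of $\CX'$ specialize injectively, so $\CX'\to\CX$ is \'etale at the generic point of the special fiber. The Hurwitz formula therefore has no vertical term, and gives the formula for $\mathcal L$.

Suppose that $v\in\Sigma$, so that we are in case (II). Over the completed maximal unramified extension, the formal completion of $\CX$ is $\Gamma_v\backslash\widehat\Omega$. The discrete group $\Gamma_v\subset\mathrm{PGL}_2(F_v)$ comes from elements of the definite quaternion algebra ramified at $\Sigma\setminus\{v\}$ whose norms are totally positive units.

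These elements can be scaled to norm one. A nontrivial torsion element would then embed $F(\sqrt{-1})$ or $F(\sqrt{-3})$ in that algebra. This is impossible, because $\Sigma\setminus\{v\}$ contains a place split in both fields.

Thus $\Gamma_v$ acts freely on the Bruhat--Tits tree. It follows that $\CX$ is regular and stable at $v$, and that $\CX_{U'}\to\CX_U$ is \'etale there. The dual graph is $(N_v+1)$-regular with first Betti number $g$, which determines its number of edges.
\end{proof}

\section{Comparison of two arithmetic line bundles}\label{comparison}

\subsection{The two height formulas}
We state the two arithmetic inputs. In this statement the degrees are not divided by the degree of the field.

\begin{theorem}\label{heights}
\begin{enumerate}
\item \textup{(Yuan \cite[Theorem~1.1]{Yuan})} We have
\[
 \frac{\widehat{\deg}(\LL_U^2)}{2\deg L_U}=-\frac{\zeta_F'(-1)}{\zeta_F(-1)}-\frac d2+\sum_{v\in\Sigma}\frac{3N_v-1}{4(N_v-1)}\log N_v.
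\]
\item \textup{(Yuan--Zhang \cite[Theorem~1.7]{YZ})} Let $P\in X_U$ have CM by the maximal order of a CM extension $E/F$ with character $\eta$. Assume that no place of $\Sigma$ ramifies in $E$. Then
\[
 \frac{\widehat{\deg}(\LL_U|_{\overline P})}{[F(P):F]}=-\frac{L_f'(0,\eta)}{L_f(0,\eta)}+\frac12\log\frac{\prod_{v\in\Sigma}N_v}{d_{E/F}},
\]
where $d_{E/F}$ is the norm of the relative discriminant.
\end{enumerate}
\end{theorem}

The functional equation gives
\[
 -\frac{\zeta_F'(-1)}{\zeta_F(-1)}=\log d_F+\frac{\zeta_F'(2)}{\zeta_F(2)}-d(\log2\pi+\gamma-1)=\log d_F+O(1).
\]
Since the components of $X_U$ are conjugate over $F$, in our normalization on $\CX$ we obtain
\begin{equation}\label{Lsquare}
 \LL^2=2\chi\Big(\log\rd_F+\frac1d\sum_{v\in\Sigma}\frac{3N_v-1}{4(N_v-1)}\log N_v\Big)+O(g).
\end{equation}
By Lemma~\ref{count}, every elliptic point has normalized height
\begin{equation}\label{CM}
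 h_{\LL}(P)=O(d_F^{1/2+\epsilon}).
\end{equation}

\subsection{The Hodge bundle and the dualizing sheaf}
\begin{proposition}\label{compare}
We have $\om^2=\LL^2+O(g)$.
\end{proposition}
\begin{proof}
Extend the base field so that the elliptic points are rational. Give $\CO(P)$ the Arakelov metric $\|1\|=e^{-G(\cdot,P)}$, and put
\[
 \RR=\sum_Pc_P\overline{\CO(P)},\qquad\MM=\om+\RR.
\]
By Proposition~\ref{model}, $\MM$ and $\LL$ have the same underlying bundle. We first compare their metrics and then remove $\RR$.

\textbf{Step 1.} On $X_\sigma$ write $\|\cdot\|_{\LL}=e^f\|\cdot\|_{\MM}$. We use the metric $\rho$ of Proposition~\ref{metric} and the functions $k_P,r_P$ of Section~\ref{analysis}. We claim that
\begin{equation}\label{f}
 f=\sum_Pc_Pr_P+O(1).
\end{equation}
Outside the balls about the elliptic points, the Petersson and Arakelov metrics on $\omega$ are comparable by Proposition~\ref{green}. So $f=\sum c_PG(\cdot,P)+O(1)$ there.

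In the ball about $P$, take the standard coordinate $z$ of the cone. The generator $z^{-c_P}dz$ of $L$ has Petersson norm $\asymp1$, and hence
\[
 f=c_P\log|z|+\sum_Qc_QG(\cdot,Q)+O(1).
\]
The elliptic points are uniformly separated. Thus only boundedly many $k_Q$ are nonzero at any point, and $k_Q$ is bounded outside the ball about $Q$. This proves \eqref{f} in both regions.

\textbf{Step 2.} The curvature forms of $\MM$ and $\LL$ are $\chi\mu$ and $\chi\mu_\hyp$, where $\mu_\hyp=dA_\hyp/(2\pi\chi)$. Therefore $\MM^2-\LL^2$ is the average over $\sigma$ of
\[
 \chi\int_{X_\sigma}f\,(\mu+\mu_\hyp).
\]
This formula applies since both metrics become smooth on a finite cover.

The positive measure $dA_\hyp-dA$ has mass $O(e)$. The $L^2$ and $L^\infty$ bounds of Proposition~\ref{green} therefore give
\[
 \int|r_P|\,(\mu+\mu_\hyp)=O(g^{-1/2}+e/g).
\]
Summing over $P$ and using $e^2=O(g)$, we obtain
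\begin{equation}\label{ML}
 \MM^2=\LL^2+O(g).
\end{equation}
In case (II) we have $\MM=\om$, and the proof is finished.

\textbf{Step 3.} Assume case (I). By \eqref{f}, $\|f\|_\infty=O(1+e)$. Since $\int G(\cdot,P)\mu=0$, the number $\MM\cdot\overline{\CO(P)}$ is the height of $P$ with respect to $\MM$. It differs from $h_{\LL}(P)$ by $O(1+e)$. Lemma~\ref{count} and \eqref{CM} now give
\[
 \MM\cdot\RR=O(d_F^{1+2\epsilon})=O(g),
\]
where we take $\epsilon<1/4$ and use $g\asymp d_F^{3/2}$.

For $P\ne Q$, the finite intersections are nonnegative and $G(P,Q)\ge-O(1)$ at each infinite place. We also have the adjunction formula $\overline{\CO(P)}^2=-\om\cdot\overline{\CO(P)}$, and $\om\cdot\overline{\CO(P)}\ge0$ by \cite[Theorem~5]{Fal}. As $c_P\le2/3$, it follows that
\[
 \RR^2\ge-\tfrac23\,\om\cdot\RR-O(e^2).
\]
Consequently
\[
 0\le\tfrac13\,\om\cdot\RR\le\MM\cdot\RR+O(e^2)=O(g).
\]
The identity $\om^2=\MM^2-\MM\cdot\RR-\om\cdot\RR$ and \eqref{ML} complete the proof.
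\end{proof}

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem~\ref{asym}]
The assertions on reduction are in Proposition~\ref{model}. The formula for $\om^2$ follows from Proposition~\ref{compare} and \eqref{Lsquare}. Indeed, $\chi=2g-2$ in case (II), and in case (I) replacing $\chi$ by $2g-2$ costs $O(e\log d_F)=O(g)$.

The formula for $\delta(X)$ follows from Propositions~\ref{delta}, \ref{metric} and \ref{model}. Noether's formula $12h_{\mathrm{Fal}}=\om^2+\delta(X)-4g\log2\pi$ \cite{Fal,MB2} gives the last formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{GS}]
For a curve with everywhere good reduction, Zhang's formula \cite[Theorem~1.3.1]{Zh} reads
\[
 \langle\Delta_\xi,\Delta_\xi\rangle=\frac{2g+1}{2g-2}\,\om^2-\frac1{[H:\QQ]}\sum_\sigma\varphi(X_\sigma)
\]
for $\xi=K_X/(2g-2)$, and this choice of $\xi$ minimizes the height. Theorem~\ref{asym} and Proposition~\ref{delta} give the asymptotic formula. For large $d_F$ the height is thus positive for every $\xi$, and $\Delta_\xi$ has infinite order.

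A component $X'$ of any level admits a finite map $\pi$ to a component $X$ of maximal level. The identity $(\pi^3)_*\Delta_{\xi'}=(\deg\pi)\Delta_{\pi_*\xi'}$ proves the assertion for $X'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider a sequence satisfying Assumption~\ref{ass} in which $d$ is fixed, $\prod_{v\in\Sigma}N_v$ is bounded and $d_F\to\infty$. Theorem~\ref{asym} gives
\begin{equation}\label{final}
 \om^2=2(2g-2)\log\rd_F+O(g),\qquad\delta(X)=O(g).
\end{equation}
Hence \eqref{BMY} eventually fails when $b<2$, and $c_1^2/c_2\to4$. It remains to construct the required families.

\textbf{Step 1.} Let $F=\QQ(\sqrt p)$ with $p\equiv1\pmod{52}$ prime. Its narrow class number is odd by genus theory, so its totally positive units are squares. The prime $13$ splits in $F$. Let $\Sigma$ consist of the two places above $13$ and one place above $2$. Then Assumption~\ref{ass} holds, in case (II).

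The center $\mathbb A_{F,f}^\times$ acts on $X_U$ over $F$ through $\operatorname{Cl}(F)$. A class acts on the geometric components by multiplication by its square. Since the class number is odd, this action is simply transitive. Thus $X_U/\operatorname{Cl}(F)$ is a geometrically connected curve over $F$ whose base change to $H$ is $X$.

As $H/F$ is unramified, this curve is semistable, has good reduction outside $\Sigma$, and has the same normalized invariants as $X$. By \eqref{area}, $\log\rd_F=\frac13\log g+O(1)$. So \eqref{final} gives
\[
 c_1^2-3c_2=(2g-2)\log\rd_F+O(g)=\tfrac23\,g\log g+O(g).
\]

\textbf{Step 2.} For everywhere good reduction, take $\Sigma=\varnothing$. Let $F$ be the cyclic cubic field of Shanks \cite{Sha} defined by
\[
 f_m(x)=x^3-mx^2-(m+3)x-1,\qquad m>0,\quad m\equiv1\pmod{21}.
\]
The discriminant of $f_m$ is $D_m^2$, where $D_m=m^2+3m+9$ is prime to $2\cdot3\cdot5\cdot7$. The three roots are units, and exactly one of them is positive at each real place. Together with $-1$ they realize all signatures, so totally positive units are squares. Thus Assumption~\ref{ass} holds, in case (I).

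For every prime $\ell>7$ with $\ell\equiv1\pmod3$, we can choose such an $m$ with $\operatorname{ord}_\ell D_m=1$. Then
\[
 27f_m\big((y+m)/3\big)=y^3-3D_my-(2m+3)D_m
\]
is Eisenstein at $\ell$. Hence $d_F$ is unbounded, and the curves $X/H$ form the second family.

\textbf{Step 3.} Return to the fields of Step~1, and let $\ell\nmid26p$ be a prime. Let $\Sigma$ consist of all places above $13\ell$, together with one place above $2$ if parity requires it. The curve again descends to $F$, and Theorem~\ref{asym} gives
\[
 \frac{c_1^2}{g-1}=4\log p+3\log\ell+O(1),\qquad
 \frac{c_2}{g-1}=\log p+\log\ell+O(1).
\]
As $p\to\infty$, we can make $\log\ell/\log p$ tend to any value in $[0,\infty]$. The slopes then tend to any prescribed number in $[3,4]$.
\end{proof}

\end{document}
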